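\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\alp}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Local Uniqueness of Ground States for Two-Dimensional Attractive Bose-Einstein Condensates in Arbitrary Convex Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ground states of a planar Bose-Einstein condensate with attraction of strength $a$ are the positive minimizers of an $L^2$-critical Gross-Pitaevskii energy. They exist precisely when $a$ is below a critical value $a^*$. We prove that there is an absolute constant $a_0<a^*$ such that the ground state is unique and non-degenerate for every $a\in(a_0,a^*)$ and every convex trapping potential. The potential is not required to be homogeneous or smooth, or to have an isolated or non-degenerate minimum, and $a_0$ does not depend on it. For non-convex traps, we also weaken the hypotheses of the local uniqueness theorem of Guo, Lin and Wei.
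\end{abstract}

\noindent{\it Keywords:} Bose-Einstein condensation; local uniqueness; convex trap; displacement convexity; two-point maximum principle.

\section{Introduction}

A trapped gas of mutually attracting bosons can stay condensed only while the particle number is below a critical value, beyond which it collapses \cite{D}. In the plane, this is modeled by the Gross-Pitaevskii (GP) energy
\begin{equation}\label{1:E}
E_a(u):=\int_{\R^2}\big(|\nabla u|^2+V(x)u^2\big)dx-\frac a2\int_{\R^2}u^4dx .
\end{equation}
Here $a>0$ measures the attraction, and $V$ is a \emph{trap}, that is, a locally bounded function $V\ge0$ which tends to $\infty$ as $|x|\to\infty$. Let $\h$ be the Hilbert space of real functions with $\|u\|_\h^2:=\int(|\nabla u|^2+(1+V)u^2)<\infty$, and consider
\begin{equation}\label{1:e}
e(a):=\inf_{u\in\Sigma}E_a(u),\qquad \Sigma:=\{u\in\h:\ \|u\|_2=1\}.
\end{equation}
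Let $w$ be the unique positive radial $H^1$ solution of $\Delta w-w+w^3=0$ in $\R^2$ (see \cite{K}), and put $a^*:=\|w\|_2^2$. The sharp Gagliardo-Nirenberg inequality \cite{W83} reads
\begin{equation}\label{1:GN}
\int_{\R^2}u^4\le\frac2{a^*}\int_{\R^2}|\nabla u|^2\int_{\R^2}u^2,\qquad u\in H^1(\R^2),
\end{equation}
with equality only for multiples of translates and dilates of $w$. Problem \eqref{1:e} has a minimizer exactly when $a<a^*$, see \cite{BC,GS}. Up to sign, a minimizer is positive, and it solves
\begin{equation}\label{1:EL}
-\Delta u+Vu=\mu u+au^3\ \text{ in }\R^2,\qquad \mu=E_a(u)-\frac a2\int_{\R^2}u^4 .
\end{equation}
Positive minimizers are called \emph{ground states}.

Ground states concentrate as $a\nearrow a^*$, and they need not be unique: symmetry breaking occurs in multi-well and ring-shaped traps \cite{GS,GWZZ,GZZ}. For radial traps, uniqueness has been approached by ODE methods \cite{GWZZ,HS}. Without radial symmetry, the basic result is due to Guo, Lin and Wei \cite[Theorem 1.1]{GLW}. They proved uniqueness for $a$ near $a^*$ when $V=h\in C^2(\R^2)$ is homogeneous of degree $p\ge2$ and
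\begin{equation}\label{1:H}
H(y):=\int_{\R^2}h(x+y)w^2(x)\,dx
\end{equation}
has exactly one critical point, which is non-degenerate. Guo, Luo and Peng \cite{GLP} treated rotating traps that are $C^1$-asymptotic to a homogeneous function of degree $p\in(1,2]$, under the same condition on $H$. Luo, Peng and Yan \cite{LPY} proved local uniqueness of peak solutions concentrating on a critical curve of a $C^4$ potential, under non-degeneracy conditions on its derivatives up to order four. Every result near $a^*$ that we know for non-radial traps prescribes an expansion of $V$ at the concentration point and requires a non-degeneracy condition. The resulting range of $a$ depends on $V$.

The purpose of this paper is to show that convexity of $V$ can replace all such assumptions, and that it yields a range of $a$ common to all traps. The following traps are outside the scope of the results just quoted.

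\begin{ex}
For $V=x_1^2+x_2^4$ the leading homogeneous part is $h=x_1^2$, and $H$ is minimized along a whole line. For $V=\operatorname{dist}(x,\Omega)^2$, with $\Omega$ a convex polygon, the trap vanishes on an open set, so no expansion of $V$ locates the spike. A convex trap may also be non-differentiable, flat to infinite order at its minimum, or of arbitrarily fast growth.
\end{ex}

Our main result covers all of them. We write $\bar w:=w/\|w\|_2$.

\begin{thm}\label{thmA}
There are absolute constants $a_0\in(0,a^*)$ and $C>0$ such that the following holds for every convex trap $V:\R^2\to[0,\infty)$ and every $a\in(a_0,a^*)$.
\begin{enumerate}
\item The problem $e(a)$ has exactly one positive minimizer $u_a$.
\item The minimizer is non-degenerate: if $\mu_a$ is its multiplier, then for some $c=c(a,V)>0$,
\begin{equation}\label{1:nd}
\int_{\R^2}|\nabla\phi|^2+(V-\mu_a-3au_a^2)\phi^2\ge c\|\phi\|_\h^2\quad\text{for all $\phi\in\h$ with }\int_{\R^2}u_a\phi=0 .
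\end{equation}
\item There are $y_a\in\R^2$ and $\eps_a>0$ such that
\[
\|\eps_au_a(y_a+\eps_a\,\cdot)-\bar w\|_{H^1}\le C(a^*-a)^{1/2}\,|\log(a^*-a)| .
\]
\end{enumerate}
\end{thm}

In particular, $u_a$ is invariant under every isometry that preserves $V$. Convexity cannot simply be dropped, because of the symmetry breaking mentioned above. Our proof does not give an explicit $a_0$, and we leave open whether one can take $a_0=0$.

The theorem of \cite{GLW} also applies to some non-convex traps. Our second result contains it in full. It allows every degree $p>0$, needs no regularity of $V$, and involves only the global minimum of $H$.

\begin{thm}\label{thmB}
Let $p>0$, and let $V$ be measurable with $C^{-1}|x|^p\le V(x)\le C|x|^p$. Suppose that $\eps^{-p}V(\eps x)\to h(x)$ a.e.\ as $\eps\to0$, where $h$ is homogeneous of degree $p$. If $H$ attains its minimum at a single point $y_0$ and $\det D^2H(y_0)\ne0$, then $e(a)$ has exactly one positive minimizer for all $a<a^*$ close enough to $a^*$.
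\end{thm}

Theorem \ref{thmB} is obtained by a modest adaptation of the difference argument of \cite{GLW}, arranged so that no derivative falls on $V$. That argument cannot give Theorem \ref{thmA}, since a general convex trap has no limit function $H$. We instead write each variation of $u^2$ as a displacement along a gradient field, following McCann's idea of displacement convexity \cite{Mc}; for first-order functionals in one dimension, see \cite{CS}. The trap then contributes a nonnegative term to the second variation, however steep or degenerate it is. The remaining terms vanish exactly on translations, but they involve $D^2\log u$. Even $w$ is not log-concave, and the main step is to show that the defect of log-concavity is small far from the spike, uniformly in $V$. For this we adapt the two-point maximum principle of Andrews and Clutterbuck \cite{AC}, with a $\tanh$ modulus of the kind used by Conforti \cite{Co}.

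The plan is as follows. Section 2 contains the uniform estimates of spikes, and Section 3 proves their non-degeneracy. Theorems \ref{thmA} and \ref{thmB} are proved in Section 4. Two lemmas of a standard nature are left to Appendix A.

\section{Spike Estimates in Convex Traps}

This section establishes estimates for solutions close to $w$ that are uniform over convex traps. Integrals are over $\R^2$ unless indicated otherwise. We recall from \cite{GNN,K,W83,W85} that
\begin{equation}\label{2:w}
\int|\nabla w|^2=\int w^2=\frac12\int w^4,\qquad w=O(r^{-1/2}e^{-r}),\quad \frac{w'}w\to-1\ \text{ as }r\to\infty,
\end{equation}
and that the kernel of $-\Delta+1-3w^2$ in $H^1$ is spanned by $\partial_1w,\partial_2w$. This operator maps $w+x\cdot\nabla w$ to $-2w$. Hence the functions that it maps into $\R w$ form the space
\begin{equation}\label{2:Z}
\mathcal Z:=\operatorname{span}\{\partial_1w,\ \partial_2w,\ w+x\cdot\nabla w\}.
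\end{equation}
By \eqref{1:GN}, the form $Q_w(\phi):=\int|\nabla\phi|^2+(1-3w^2)\phi^2$ is nonnegative on $\{\int w\phi=0\}$, and its null space there is $\mathcal Z$.

\begin{defn}
A \emph{spike sequence} consists of convex traps $V_k$ and weak solutions $u_k$ of
\begin{equation}\label{2:eq}
-\Delta u_k+V_ku_k+u_k=u_k^3\ \text{ in }\R^2
\end{equation}
such that $\|u_k-w\|_{H^1}^2+\int V_ku_k^2\to0$ as $k\to\infty$.
\end{defn}

In Sections 2 and 3 we fix a spike sequence and usually omit the index. All statements refer to large $k$, and the constants $c,C>0$ are independent of $k$. Since $V$ is locally Lipschitz, $u\in W^{3,r}_{loc}$ for all $r<\infty$, and so $u\in C^2$.

\begin{prop}\label{prop2.1}
We have $V_k\to0$ in $W^{1,\infty}_{loc}$ and $u_k\to w$ in $C^2_{loc}$. Moreover $u>0$ and
\begin{equation}\label{2:dec}
u(x)+|\nabla u(x)|\le Ce^{-|x|/2}\ \text{ in }\R^2 .
\end{equation}
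\end{prop}

\noindent\textbf{Proof.} Testing \eqref{2:eq} with $u^-$ gives $\|u^-\|_4^2\le C\|u^-\|_4^4$. As $\|u^-\|_4\to0$, we get $u\ge0$, and then $u>0$ by the strong maximum principle. Next, $u\le(1-\Delta)^{-1}u^3$, and the right side tends to $w$ in $H^2\subset L^\infty$. Thus $u\le C$, and $u\le\frac12$ outside a fixed ball. There $\Delta u\ge\frac34u$, so comparison gives $u\le Ce^{-|x|/2}$.

By convexity, every $z$ lies on the boundary of a half-plane where $V\ge V(z)$. If $|z|\le R$, this half-plane contains a unit disc inside $B_{R+2}$. Hence $\sup_{B_R}V\le C_R\int Vu^2\to0$. Convexity upgrades this to convergence in $W^{1,\infty}_{loc}$, and elliptic estimates give $u_k\to w$ in $C^2_{loc}$.

To bound the gradient, fix $z$ and put $m=\sup_{B_3(z)}u$. Let $r\in(0,\frac12]$ be the largest number with $V\le r^{-2}$ on $B_r(z)$. The interior gradient estimate gives $|\nabla u(z)|\le Cr^{-1}\sup_{B_r(z)}u$, so it suffices to show that $u\le Cmr$ on $B_r(z)$. This is clear if $r=\frac12$. Otherwise $V(z')=r^{-2}$ for some $z'\in\overline{B_r(z)}$. Choose orthonormal coordinates $(t,\tau)$ centered at $z'$ such that $V\ge r^{-2}$ for $t\ge0$. On the square $(-1,1)^2$ we have $u\le m$ and $-\Delta u+r^{-2}1_{\{t>0\}}u\le Cm$. The $C^{1,1}$ function
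\[
\psi=\tau^2+5r^2+\begin{cases}4r-4t-\frac32t^2,&t\le0,\\ 4re^{-t/r}+t^2,&t\ge0,\end{cases}
\]
satisfies $-\Delta\psi+r^{-2}1_{\{t>0\}}\psi\ge1$ in the square and $\psi\ge1$ on its boundary. Therefore $u\le Cm\psi\le Cmr$ on $B_{2r}(z')\supset B_r(z)$. \qed

\medskip
We set
\[
\rho=u^2,\qquad q=\nabla\log u,\qquad K=-D^2\log u,\qquad \cL g=\rho^{-1}\dv(\rho\nabla g)=\Delta g+2q\cdot\nabla g .
\]
Equation \eqref{2:eq} gives, almost everywhere,
\begin{gather}
\dv q+|q|^2=V+1-\rho,\qquad \cL q=\nabla V-\nabla\rho,\label{2:q}\\
\cL u^{-1}=-(V+1-\rho)u^{-1},\qquad \cL\rho=6|\nabla u|^2+2(V+1-\rho)\rho .\label{2:L}
\end{gather}

\begin{lem}\label{lem2.2}
Let $X=\{g\in H^1_{loc}:\int\rho|\nabla g|^2<\infty\}$. Then $g\mapsto ug$ maps $X$ onto $\h$, and for $g\in X$,
\begin{gather}
\int\rho|\nabla g|^2=\int|\nabla(ug)|^2+\int(V+1-\rho)\rho g^2,\label{2:gs}\\
\int\rho(1+V+|q|^2)g^2\le C\int\rho(|\nabla g|^2+g^2),\label{2:har}\\
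\int\rho g^2\le C\int\rho|\nabla g|^2+C\Big(\int_{B_1}g\Big)^2 .\label{2:poi}
\end{gather}
The same holds for $(V,u)=(0,w)$.
\end{lem}

\noindent\textbf{Proof.} For compactly supported $g$, testing \eqref{2:eq} with $ug^2$ gives \eqref{2:gs}. Then \eqref{2:har} follows from $g\nabla u=\nabla(ug)-u\nabla g$. Since $\rho\le\frac14$ outside a fixed ball and $c\le\rho\le C$ inside it, \eqref{2:gs} and the Poincar\'e inequality on that ball give \eqref{2:poi}. By cutting off, the three formulas extend to $X\cap L^2(\rho)$. Applying \eqref{2:poi} to bounded truncations shows that $X\subset L^2(\rho)$. Finally, \eqref{2:gs} applied to cut-offs of $\phi/u$ shows that $\phi/u\in X$ for $\phi\in\h$. \qed

\subsection{Almost log-concavity}

We use Bony's maximum principle \cite{B,L83} in the following form. Let $Z\in W^{2,r}_{loc}$, with $r$ larger than the dimension, have a local maximum at $z_0$. Let $\cA$ be a degenerate elliptic operator with locally bounded coefficients and no zeroth-order term. If $\cA Z\ge\Psi$ a.e.\ near $z_0$ with $\Psi$ continuous, then $\Psi(z_0)\le0$.

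\begin{prop}\label{prop2.3}
For every $\sigma\in(0,\frac14]$ there is $R>0$ such that, for all large $k$,
\[
K(x)\ge-\sigma^2I\quad\text{for }|x|>R .
\]
In particular, $K\ge-CI$ in $\R^2$.
\end{prop}

\noindent\textbf{Proof.} Let $\omega(s)=\sigma\tanh(\sigma s)$, so that $0<\omega'\le\sigma^2$ and $\omega''=-2\omega\omega'$. Put $A=2/\sigma$ and $\theta=\omega(1)/4$. For $x\ne y$ define
\[
s=|y-x|,\quad \nu=\frac{y-x}s,\quad Y=\big(q(y)-q(x)\big)\cdot\nu,\quad m=1-A\big(\rho(x)+\rho(y)\big),
\]
and set $Y=0$ for $x=y$. We shall prove that
\begin{equation}\label{2:Y}
Y\le m\,\omega(s)\quad\text{on }D:=\{(x,y):|x|\ge R,\ |y|\ge R\}.
\end{equation}
Dividing by $s$ and letting $y\to x$ then gives the first assertion. The second follows from the first and Proposition \ref{prop2.1}.

Write $\log w=-|x|+\zeta$. By \eqref{2:w} and the ODE for $w$, both $\nabla\zeta$ and $D^2\zeta$ tend to zero at infinity. We take $R$ so large that $|\nabla\zeta|,|D^2\zeta|\le\theta/2$ for $|x|\ge R-1$, and that $m\ge\frac12$ on $D$. In Step 3, $R$ must also exceed a number depending only on $\sigma$ and the constant in \eqref{2:dec}.

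\medskip\noindent\emph{Step 1. There is $R'\ge R+1$ such that, for large $k$,}
\begin{equation}\label{2:rad}
q(y)\cdot\nu\le-(1-\theta)\quad\text{for }|x|\le R,\ |y|\ge R'.
\end{equation}
Fix $x$ and let $J(y)=(y-x)\cdot q(y)+(1-\theta)|y-x|$. If $R'$ and then $k$ are large, $J\le0$ on $|y|=R'$, uniformly in $x$, by Proposition \ref{prop2.1}. By \eqref{2:q},
\[
\cL J=(y-x)\cdot\nabla(V-\rho)+2(V+1-\rho)+(1-\theta)\big(s^{-1}+2q\cdot\nu\big).
\]
Convexity gives $(y-x)\cdot\nabla V(y)\ge-V(x)$. Hence, at points $|y|>R'$ where $J>0$,
\[
\cL J\ge2-2(1-\theta)^2-V(x)-s|\nabla\rho|-2\rho\ge\theta ,
\]
provided $R'$ and $k$ are large. By \eqref{2:dec}, $uJ\to0$ at infinity. If $\eps:=\sup_{|y|\ge R'}uJ$ were positive, $J-\eps u^{-1}$ would have an interior maximum at a point where $J>0$. Near that point $\cL(J-\eps u^{-1})\ge\theta$ by \eqref{2:L}, which is impossible.

\medskip\noindent\emph{Step 2. The inequality \eqref{2:Y} holds on $\partial D$.}
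By symmetry let $|x|=R$. Since $-|x|$ is concave, the analogue of $Y$ for $w$ is at most $\theta\min\{s,1\}$ on $D$. If $|y|\le R'$, the convergence in $C^2(\overline{B_{R'}})$ therefore gives $Y\le2\theta\min\{s,1\}$. If $|y|\ge R'$, then $s\ge1$, and \eqref{2:rad} together with $|q(x)|\le1+\theta$ gives $Y\le2\theta$. As $\omega$ is concave and increasing, in both cases $Y\le\omega(s)/2\le m\omega(s)$.

\medskip\noindent\emph{Step 3. The inequality \eqref{2:Y} holds in $D$.}
Let $\Pi=u(x)^{-1}+u(y)^{-1}$, and suppose that $\eps:=\sup_D(Y-m\omega)/\Pi>0$. We have $|q(x)|/\Pi\le\min\{|\nabla u(x)|,|q(x)|u(y)\}$, and likewise with $x,y$ exchanged. So $Y/\Pi\to0$ as $|x|+|y|\to\infty$. Consequently
\[
Z=Y-m\omega-\eps\Pi
\]
attains its maximum value $0$ at an interior point of $D$ with $x\ne y$.

Let $\partial_{(1)}$ and $\partial_{(2)}$ denote differentiation in $\R^4$ along $(-\nu,\nu)$ and $(\nu^\perp,\nu^\perp)$. Both annihilate $\nu$, while $\partial_{(1)}s=2$ and $\partial_{(2)}s=0$. The degenerate elliptic operator
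\[
\cA=\partial_{(1)}^2+\partial_{(2)}^2+2q(x)\cdot\nabla_x+2q(y)\cdot\nabla_y
\]
acts as $\cL$ on functions of $x$ alone or of $y$ alone. Put $S=(\nabla\rho(y)-\nabla\rho(x))\cdot\nu$. By \eqref{2:q} and the monotonicity of $\nabla V$,
\[
\cA Y=\big(\nabla V(y)-\nabla V(x)\big)\cdot\nu-S+\frac2s\big[(q(y)-q(x))\cdot\nu^\perp\big]^2\ge-S .
\]
Since $\partial_{(1)}m=-AS$, we also have
\[
\cA(m\omega)=m(4\omega''+2Y\omega')-A\omega\big(\cL\rho(x)+\cL\rho(y)\big)-4A\omega'S .
\]
For $|x|\ge R$, \eqref{2:L} gives $\cL\rho\ge\Theta:=|\nabla u|^2+\rho$, and hence also $\cA\Pi\le-\Pi/2$ on $D$ because $\rho\le\frac12$ there. At the maximum point, $0<Y\le\omega+\eps\Pi$, so
\[
-m(4\omega''+2Y\omega')\ge3\omega\omega'-2\sigma^2\eps\Pi .
\]
Note that $|1-4A\omega'|\le1$. The maximum principle thus yields, at that point,
\begin{equation}\label{2:S}
|S|\ge3\omega\omega'+A\omega\big(\Theta(x)+\Theta(y)\big)+\tfrac14\eps\Pi .
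\end{equation}
If $s\ge1/\sigma$, then $A\omega\ge1$, and \eqref{2:S} contradicts $|\nabla\rho|\le\Theta$. If $s\le1/\sigma$, then $\omega\omega'\ge c\sigma^4s$. Assume by symmetry that $u(y)\le u(x)$. From
\[
S=2\rho(y)Y+2\big(\rho(y)-\rho(x)\big)\,q(x)\cdot\nu
\]
and \eqref{2:dec} we get
\[
|S|\le2\rho(y)Y+4|\nabla u(x)|\,|u(x)-u(y)|\le Ce^{-R/2}(s+\eps\Pi).
\]
For $R$ large this again contradicts \eqref{2:S}. \qed

\section{Non-degeneracy of Spikes}

The goal of this section is the following result on
\[
Q(\phi):=\int|\nabla\phi|^2+(V+1-3u^2)\phi^2 .
\]

\begin{thm}\label{thm3}
Along any spike sequence, for each large $k$ there is $c_k>0$ such that $Q(\phi)\ge c_k\|\phi\|_\h^2$ for all $\phi\in\h$ with $\int u\phi=0$.
\end{thm}

By Proposition \ref{prop2.1} the center of mass of $\rho$ tends to $0$. After a translation we may therefore assume that $\int x\rho=0$. For symmetric matrix fields $M$ define
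\begin{gather*}
\cB(M)=\int\rho\Big[\frac14|\nabla M|^2+\frac32\tr(M^2K)-\frac\rho4\big((\tr M)^2+|M|^2\big)\Big],\\
\|M\|_\rho^2=\int\rho\big(|M|^2+|\nabla M|^2\big).
\end{gather*}
By \eqref{2:q}, $\rho\tr K=|\nabla u|^2-(V+1-\rho)\rho$ is integrable. Since $K\ge-CI$, it follows that $\rho K\in L^1$. Thus $\cB$ is defined on
\[
\mathcal G:=\{D^2\varphi+sI:\ \varphi\in C_c^\infty(\R^2),\ s\in\R\}.
\]
Recall that $D^2V$ is a measure with values in the positive semidefinite matrices.

\begin{lem}\label{lem3.2}
Let $\varphi\in C_c^\infty$, $\xi=\nabla\varphi$ and $\phi=\frac12u\,\cL\varphi$. Then $\int u\phi=0$ and
\begin{equation}\label{3:id}
Q(\phi)=\cB(D^2\varphi)+\frac12\int\rho\,D^2V(\xi,\xi).
\end{equation}
The same holds for $(V,u)=(0,w)$.
\end{lem}

\noindent\textbf{Proof.} Put $M=D^2\varphi$, $d=\tr M$ and $f=\frac12\cL\varphi$. Then $2\rho f=\dv(\rho\xi)$, so $\int u\phi=0$. By \eqref{2:gs},
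\[
Q(\phi)=\int\rho|\nabla f|^2-2\int\rho^2f^2,\qquad\text{where }\ \nabla f=\tfrac12\cL\xi-K\xi .
\]
Bochner's formula $\int\rho(\cL g)^2=\int\rho\big(|D^2g|^2+2K(\nabla g,\nabla g)\big)$, applied to each component of $\xi$, gives
\[
\frac14\int\rho|\cL\xi|^2=\frac14\int\rho|\nabla M|^2+\frac12\int\rho\tr(M^2K).
\]
Differentiating \eqref{2:q} gives $-\cL K+2K^2=D^2(V-\rho)$ in the weak sense. Hence
\begin{align*}
-\int\rho\,\cL\xi\cdot K\xi&=\int\rho\tr(M^2K)+\frac12\sum_j\int\rho\,\partial_jK:\partial_j(\xi\otimes\xi)\\
&=\int\rho\tr(M^2K)-\int\rho|K\xi|^2+\frac12\int\rho\,D^2(V-\rho)(\xi,\xi).
\end{align*}
It follows that
\[
\int\rho|\nabla f|^2=\int\rho\Big[\frac14|\nabla M|^2+\frac32\tr(M^2K)\Big]+\frac12\int\rho\,D^2(V-\rho)(\xi,\xi).
\]
Finally, integrating by parts twice,
\begin{align*}
\int\rho\,D^2\rho(\xi,\xi)+\int\big(\dv(\rho\xi)\big)^2&=\int\rho\,d\,\dv(\rho\xi)-\frac12\int\nabla(\rho^2)\cdot M\xi\\
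&=\frac12\int\rho^2\big(d^2+|M|^2\big).
\end{align*}
These identities give \eqref{3:id}. \qed

\medskip
Translations have $M=0$, so they do not appear in $\cB$. We next show that the only remaining direction in which $\cB$ may be small is the dilation $M=I$.

\begin{lem}\label{lem3.3}
There is $c>0$ such that, for large $k$, $\cB(M)\ge c\|M\|_\rho^2$ for all $M\in\mathcal G$ with $\int_{B_1}\tr M=0$.
\end{lem}

\noindent\textbf{Proof.} Otherwise, along a subsequence, there are such $M_k$ with $\|M_k\|_{\rho_k}=1$ and $\limsup\cB_k(M_k)\le0$. We may assume that $M_k\to M$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. Then $M=D^2\varphi$ for some $\varphi\in H^3_{loc}$, $\|M\|_{w^2}\le1$ and $\int_{B_1}\tr M=0$.

Write $\cB=\frac14\int\rho|\nabla M|^2+\cB^0$, and use the subscript $w$ for the forms associated with $(0,w)$. The part of $\cB^0_k(M_k)$ over any ball $B_R$ converges, by Proposition \ref{prop2.1}. For each $\sigma$ and large $R$, the part outside $B_R$ is at least $-\frac32\sigma^2-Ce^{-R}$, by Proposition \ref{prop2.3}. Since $D^2\log w$ is bounded, letting $R\to\infty$ and then $\sigma\to0$ gives
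\begin{equation}\label{3:lsc}
\frac14\limsup_{k\to\infty}\int\rho_k|\nabla M_k|^2+\cB^0_w(M)\le0 .
\end{equation}
In particular $\cB_w(M)\le0$.

By \eqref{2:poi} for $(0,w)$, all derivatives of $\varphi$ of order at most three lie in $L^2(w^2)$. So $\varphi$ is a limit of $C_c^\infty$ functions in the corresponding norm. As $\nabla\log w$ and $D^2\log w$ are bounded, Lemma \ref{lem3.2} extends to $\varphi$. Thus $\phi=\frac12w\cL_w\varphi\in H^1$ satisfies $\int w\phi=0$ and $Q_w(\phi)=\cB_w(M)\le0$. Hence $\phi\in\mathcal Z$, which means that
\[
\phi=s(w+x\cdot\nabla w)+b\cdot\nabla w=\tfrac12w\,\cL_w\big(\tfrac s2|x|^2+b\cdot x\big)
\]
for some $s\in\R$ and $b\in\R^2$. The function $\varphi-\frac s2|x|^2-b\cdot x$ belongs to $H^1(w^2)$ and is annihilated by $\cL_w$, so it is constant. Therefore $M=sI$, and the trace condition forces $M=0$.

Now \eqref{3:lsc} gives $\int\rho_k|\nabla M_k|^2\to0$. By \eqref{2:poi}, $\|M_k\|_{\rho_k}\to0$, a contradiction. \qed

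\medskip
To treat the dilation, introduce
\[
T=\rho K-\frac12\rho^2I,\qquad P=\int|\nabla u|^2-\frac12\int u^4 .
\]
Then $T\in L^1$ and $P\to0$. From \eqref{2:q} and \eqref{2:eq} we get $\dv T=-\rho\nabla V$ and $\int\tr T=2P$. The definition of $\cB$ now gives
\begin{equation}\label{3:exp}
\cB(sI+M)=3s^2P+3s\int T:M+\cB(M),\qquad M\in\mathcal G .
\end{equation}

\begin{lem}\label{lem3.4}
We have $P>0$, and $\big|\int T:M\big|\le o(1)\sqrt P\,\|M\|_\rho$ as $k\to\infty$, uniformly for $M\in\mathcal G$.
\end{lem}

\noindent\textbf{Proof.} \emph{Step 1. For $g\in C_c^\infty$,}
\begin{equation}\label{3:tr}
\int\rho|\nabla V|g^2\le C\int\rho\big(g^2+|\nabla g|^2+|D^2g|^2\big).
\end{equation}
On each line parallel to the $x_j$-axis, $V$ is convex and nonnegative. Integrating by parts on both sides of its minimum point on the line, we get $\int|\partial_jV|\rho g^2\le\int V|\partial_j(\rho g^2)|$. Thus
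\[
\int\rho|\nabla V|g^2\le4\int Vu|\nabla u|g^2+4\int V\rho|g||\nabla g| .
\]
Where $\nabla u\ne0$, let $\tau$ be a unit vector orthogonal to $\nabla u$. Then $u_{\tau\tau}=-uK(\tau,\tau)\le Cu$, and therefore
\[
\dv(|\nabla u|\nabla u)=|\nabla u|(2\Delta u-u_{\tau\tau})\ge2Vu|\nabla u|-Cu|\nabla u| .
\]
The field $|\nabla u|\nabla u$ is $C^1$, and the resulting inequality also holds where $\nabla u=0$. Multiplying it by $g^2$ and integrating gives
\[
\int Vu|\nabla u|g^2\le\int|\nabla u|^2|g||\nabla g|+C\int u|\nabla u|g^2 .
\]
So the left side of \eqref{3:tr} is at most $C\int\rho(1+V+|q|^2)(g^2+|\nabla g|^2)$, and \eqref{2:har} proves \eqref{3:tr}. By cutting off, \eqref{3:tr} extends to sums of $C_c^\infty$ functions and affine functions.

\medskip\noindent\emph{Step 2. A Pohozaev identity.}
Let $b$ be a subgradient of $V$ at $0$, so that $b\to0$, and put $W=V-V(0)-b\cdot x$. Then $0\le W\le x\cdot\nabla W$. Test $\dv T=-\rho\nabla V$ with $\chi(x/R)x$, where $\chi$ is a radially nonincreasing cut-off. By monotone convergence and $\int x\rho=0$,
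\begin{equation}\label{3:poh}
\int\rho\,x\cdot\nabla W=\int\tr T=2P .
\end{equation}
As $V$ is not affine, $P>0$. For fixed $R\ge1$, Jensen's inequality on unit discs and the bound $\rho\ge c_R$ on $B_{R+1}$ give $\max_{\overline{B_R}}W\le C_R\int\rho W\le 2C_RP$. Convexity gives $(z-x)\cdot\nabla W(x)\le W(z)$ for all $z$. Taking the supremum over $|z|\le R$ and renaming $C_R$, we obtain
\begin{equation}\label{3:grad}
|\nabla W|\le R^{-1}x\cdot\nabla W+C_RP\quad\text{a.e.\ in }\R^2 .
\end{equation}
In particular $\rho\nabla V\in L^1$. Testing with cut-offs of constant fields now gives $\int\rho\nabla V=0$.

\medskip\noindent\emph{Step 3.}
Given $M=D^2\varphi+sI$, let $\xi=\nabla\varphi+sx+\xi_0$, with the constant $\xi_0$ chosen so that $\int\rho\xi=0$. Since the $\rho$-mean is the best constant approximation in $L^2(\rho)$, \eqref{2:poi} gives $\int\rho|\xi|^2\le C\|M\|_\rho^2$. By Step 2,
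\[
\int T:M=\int\rho\nabla V\cdot\xi=\int\rho\nabla W\cdot\xi .
\]
Let $G=(|\nabla W|-C_RP)_+$. Then $\int\rho G\le2P/R$ by \eqref{3:poh} and \eqref{3:grad}. Also $G\le|\nabla V|+1$, so $\int\rho G|\xi|^2\le C\|M\|_\rho^2$ by Step 1. Hence
\[
\Big|\int T:M\Big|\le C_RP\int\rho|\xi|+\int\rho G|\xi|\le C\big(C_R\sqrt P+R^{-1/2}\big)\sqrt P\,\|M\|_\rho ,
\]
where $C$ is independent of $R$. Let first $k\to\infty$ and then $R\to\infty$. \qed

\medskip
We also need the following fact, which is proved in Appendix A.

\begin{lem}\label{lem3.5}
The functions $u\cL\varphi$, $\varphi\in C_c^\infty$, are dense in $\{\phi\in\h:\int u\phi=0\}$.
\end{lem}

\subsection{Proof of Theorem \ref{thm3}}

By Lemma \ref{lem3.5} it suffices to consider $\phi=\frac12u\cL\varphi$ with $\varphi\in C_c^\infty$. Let $\xi=\nabla\varphi$, and write $M=D^2\varphi=sI+M'$ with $\int_{B_1}\tr M'=0$. By \eqref{3:exp} and Lemmas \ref{lem3.3} and \ref{lem3.4}, for large $k$,
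\[
\cB(M)\ge3s^2P-o(1)|s|\sqrt P\,\|M'\|_\rho+c\|M'\|_\rho^2\ge c'P\|M\|_\rho^2 .
\]
Fix such a $k$. From now on constants may depend on it. Lemma \ref{lem3.2} gives
\begin{equation}\label{3:Q}
\|M\|_\rho^2+\int\rho\,D^2V(\xi,\xi)\le CQ(\phi).
\end{equation}
The matrix $\int_{B_R}\rho\,D^2V$ is positive definite for some $R\ge1$. Indeed, otherwise $\partial_\nu^2V=0$ in $\R^2$ for some unit vector $\nu$, which is impossible for a trap. By the Sobolev embedding, $\sup_{B_R}|\xi-\xi(0)|\le C\|M\|_\rho$. Therefore \eqref{3:Q} implies $|\xi(0)|^2\le CQ(\phi)$. By \eqref{2:har} and \eqref{2:poi},
\[
\|\phi\|_2^2\le C\int\rho\big(|M|^2+|q|^2|\xi|^2\big)\le C\big(\|M\|_\rho^2+|\xi(0)|^2\big)\le CQ(\phi).
\]
Since $\|\phi\|_\h^2\le Q(\phi)+C\|\phi\|_2^2$, the theorem follows. \qed

\section{Local Uniqueness of Positive Minimizers}

In this section we prove the two main theorems. Put
\[
\alp=a^*-a,\qquad F_a(u)=\int|\nabla u|^2-\frac a2\int u^4 .
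\]
If $\|u\|_2=1$, then \eqref{1:GN} gives $F_a(u)\ge F_{a^*}(u)\ge0$ and $F_a(u)\ge\frac\alp{a^*}\|\nabla u\|_2^2$. We use the following known stability property of \eqref{1:GN} (cf.\ \cite{W85,CFL}), whose proof is recalled in Appendix A.

\begin{lem}\label{lem4.1}
There are absolute constants $\delta_0,C>0$ such that, for $u\in H^1$ with $\|u\|_2=1$:
\begin{enumerate}
\item if $\|u-\bar w\|_{H^1}\le1$, then $F_{a^*}(u)\le C\|u-\bar w\|_{H^1}^2$;
\item if $\delta:=F_{a^*}(u)/\|\nabla u\|_2^2\le\delta_0$, then there are $y\in\R^2$, $\eps>0$ and a sign such that $\|\pm\eps u(y+\eps\,\cdot)-\bar w\|_{H^1}^2\le C\delta$ and $\frac12\le\eps\|\nabla u\|_2\le2$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thmA}}

In this subsection all constants are absolute, $\alp$ is small, and $\beta:=\alp\log^2\alp$. Subtracting a constant, we assume $\min V=0$. Let $r(t)$ be the inradius of the compact convex set $\{V\le t\}$. Contracting toward a minimum point of $V$ shows that
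\begin{equation}\label{4:r}
r(\theta t)\ge\theta r(t)\quad\text{for }0<\theta\le1 .
\end{equation}
Thus $r$ is continuous and nondecreasing on $(0,\infty)$, and $tr(t)^2=1$ for some $t$. The theorem is invariant under the scaling $V\mapsto\ell^2V(\ell\,\cdot)$, $u\mapsto\ell u(\ell\,\cdot)$, so we may normalize $V$ by $r(1)=1$.

\medskip\noindent\emph{Step 1. Energy estimates.}
Let $u\in\Sigma$ satisfy $\int Vu^2\le t/2$. At least half of its mass lies in $\{V\le t\}$. By Blaschke's theorem, this set is contained in a strip of width $3r(t)$. The integral of $u^2$ over any line is at most $2\|\nabla u\|_2$. Hence
\begin{equation}\label{4:low}
\|\nabla u\|_2\ge\frac1{12\,r(t)}\quad\text{whenever }u\in\Sigma,\ \int Vu^2\le\frac t2 .
\end{equation}
Next, cut off $\bar w$ between the radii $\frac12|\log\alp|$ and $|\log\alp|$ and normalize it. By \eqref{2:w} and Lemma \ref{lem4.1}(1), the resulting function has $F_a\le C\alp$. Scaling it into the largest disc contained in $\{V\le t\}$ gives
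\begin{equation}\label{4:up}
e(a)\le t+C\beta\,r(t)^{-2}\quad\text{for all }t>0 .
\end{equation}
Write $e=e(a)>0$. Taking $t=\beta^{1/3}$ and using \eqref{4:r}, we get $e\le C\beta^{1/3}$. Taking instead $t=e/2$ and using \eqref{4:r} and \eqref{4:low}, we find that every positive minimizer $u$ satisfies
\[
F_{a^*}(u)\le e\le C\beta\,r(2e)^{-2}\le C\beta\|\nabla u\|_2^2 .
\]
Also $\|\nabla u\|_2^2\le a^*e/\alp$. By Lemma \ref{lem4.1}(2), there are $y$ and $\eps$ such that $v=\eps u(y+\eps\,\cdot)$ satisfies
\begin{equation}\label{4:prof}
\|v-\bar w\|_{H^1}^2\le C\beta,\qquad \eps^{-2}\le Ce/\alp .
\end{equation}
This proves part 3.

\medskip\noindent\emph{Step 2. There is an absolute $\delta_1>0$ such that, if $\alp<\delta_1$, every critical point of $E_a|_\Sigma$ in $N:=\{u\in\Sigma:E_a(u)<\delta_1\}$ satisfies the analogue of \eqref{1:nd}.}

Otherwise there are normalized convex traps $V_k$, numbers $a_k\to a^*$, and critical points $u_k$ with $E_{a_k}(u_k)\to0$ for which \eqref{1:nd} fails. By \eqref{4:low} with $t=1$, $\|\nabla u_k\|_2\ge\frac1{12}$. After a change of sign, Lemma \ref{lem4.1}(2) gives $\eps_ku_k(y_k+\eps_k\,\cdot)\to\bar w$ in $H^1$, with $\eps_k$ bounded. By \eqref{1:EL} and \eqref{2:w}, the multipliers satisfy $\eps_k^2\mu_k\to-1$. With $\ell_k=|\mu_k|^{-1/2}$, the functions
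\[
\ell_k^2V_k(y_k+\ell_kx),\qquad \sqrt{a_k}\,\ell_ku_k(y_k+\ell_kx)
\]
therefore form a spike sequence. This contradicts Theorem \ref{thm3}.

Since $e\le C\beta^{1/3}<\delta_1$ for small $\alp$, part 2 follows.

\medskip\noindent\emph{Step 3. Any two positive minimizers $u_1,u_2$ are joined by a path in $N$.}
Let $(v_i,y_i,\eps_i)$ be as in \eqref{4:prof}, and put $v=\min\{v_1,v_2\}$. Then $\|v-\bar w\|_{H^1}^2\le C\beta$. To a triple $(g,y,\eps)$ we associate the normalized function
\[
\frac1{\eps\|g\|_2}\,g\Big(\frac{x-y}\eps\Big).
\]
Move the triple along the three segments
\[
(v_1,y_1,\eps_1)\to(v,y_1,\eps_1)\to(v,y_2,\eps_2)\to(v_2,y_2,\eps_2).
\]
Along this path, $\|g-\bar w\|_{H^1}^2\le C\beta$ and $\eps^{-2}\le Ce/\alp$. By Lemma \ref{lem4.1}(1), the value of $F_a$ is at most $C\beta e/\alp$. Moreover,
\[
\int V(y+\eps x)g^2\le e .
\]
On the first and third segments this holds because $0\le g\le v_i$. On the second it holds because $0\le v\le v_1,v_2$ and $V(y+\eps x)$ is convex in $(y,\eps)$. The same convexity and dominated convergence show that the integral varies continuously. The path is continuous in $H^1$, hence also in $\h$. Along it,
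\[
E_a\le2e+C\beta e/\alp\le C\beta^{1/3}\log^2\alp<\delta_1
\]
once $\alp$ is below an absolute constant.

\medskip\noindent\emph{Step 4. Conclusion.}
The functional $E_a|_\Sigma$ is smooth and has bounded sublevel sets. It satisfies the Palais-Smale condition, since $\h$ embeds compactly into $L^2\cap L^4$. Thus every orbit of its negative gradient flow that starts in $N$ accumulates at a critical point in $N$. By Step 2 this point is a non-degenerate local minimum, so it attracts a neighborhood of itself. The basins of attraction of these points therefore partition $N$ into disjoint open sets. The path of Step 3 lies in a single basin, and so $u_1=u_2$. \qed

\subsection{Proof of Theorem \ref{thmB}}

Let $\eps=\alp^{1/(p+2)}$, $V_\eps=\eps^{-p}V(\eps\,\cdot)$ and $v=\eps u(\eps\,\cdot)$. Then
\[
\eps^2E_a(u)=F_a(v)+\alp\int V_\eps v^2=F_{a^*}(v)+\alp\int\Big(\frac12v^4+V_\eps v^2\Big).
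\]
For $w_{y,\lam}(x)=\lam\bar w(\lam x-y)$ we have $F_{a^*}(w_{y,\lam})=0$. The last integral then tends to $(\lam^2+\lam^{-p}H(y))/a^*$, which has a unique minimum point $(y_0,\lam_0)$. Put $v_*=w_{y_0,\lam_0}$.

Comparison with $v_*$ shows that rescaled positive minimizers $v$ satisfy $F_{a^*}(v)\to0$ and are bounded in $H^1\cap L^2(|x|^pdx)$. They are therefore precompact in $L^2\cap L^4$. Every limit is an optimizer $w_{y,\lam}$ of \eqref{1:GN}, and the convergence holds in $H^1$. By Fatou's lemma, $(y,\lam)=(y_0,\lam_0)$. Thus $v\to v_*$, and
\[
-\Delta v+(\alp V_\eps+\kappa)v=av^3,\qquad \kappa=\frac a2\int v^4-\eps^2e(a)\to\lam_0^2 .
\]
As in Proposition \ref{prop2.1}, $v$ decays exponentially, uniformly in $a$. So does $\nabla v$, by interior estimates and $V_\eps\le C|x|^p$. Stationarity under translations and dilations gives
\begin{equation}\label{4:st}
\int V_\eps\,\partial_j(v^2)=0\quad(j=1,2),\qquad \alp\int V_\eps\,x\cdot\nabla(v^2)=-2\eps^2e(a).
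\end{equation}

Suppose there are two different rescaled positive minimizers $v_1,v_2$ along a sequence $a\to a^*$. The function $\eta=(v_1-v_2)/\|v_1-v_2\|_{H^1}$ solves
\[
-\Delta\eta+(\alp V_\eps+\kappa_1)\eta=a(v_1^2+v_1v_2+v_2^2)\eta-\frac a2v_2\int(v_1^2+v_2^2)(v_1+v_2)\eta .
\]
Let $\eta_*$ be a weak $H^1$ limit of $\eta$. Testing the equation with $\eta$ shows that $\eta_*\ne0$. In the limit, $(-\Delta+\lam_0^2-3a^*v_*^2)\eta_*\in\R v_*$. By \eqref{2:Z}, $\eta_*$ is the derivative of $w_{y,\lam}$ at $(y_0,\lam_0)$ in some direction $(b,s)\in\R^2\times\R$.

Subtract the identities \eqref{4:st} for $v_1$ and $v_2$, divide by $\|v_1-v_2\|_{H^1}$, and pass to the limit using the uniform decay. This gives
\[
\int h\,\partial_j(v_*\eta_*)=0\quad(j=1,2),\qquad \int h\,x\cdot\nabla(v_*\eta_*)=0 .
\]
On the other hand, by the homogeneity of $h$,
\[
\int h\,\partial_j(w_{y,\lam}^2)=-\frac{\lam^{1-p}}{a^*}\partial_jH(y),\qquad \int h\,x\cdot\nabla(w_{y,\lam}^2)=-\frac{p+2}{a^*}\lam^{-p}H(y).
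\]
Differentiating these in the direction $(b,s)$ and using $\nabla H(y_0)=0$, we obtain $D^2H(y_0)b=0$ and $sH(y_0)=0$. Hence $\eta_*=0$, a contradiction. \qed

\appendix
\section{Appendix: The Proofs of Lemmas \ref{lem3.5} and \ref{lem4.1}}

\noindent\emph{The proof of Lemma \ref{lem3.5}.}
We use the usual cut-off argument for essential self-adjointness. Let $\|\cdot\|$ denote the norm of $L^2(\rho)$. By Lemma \ref{lem2.2}, on $X_0=\{f\in X:\int\rho f=0\}$ the Hilbert norm $\|\nabla f\|$ is equivalent to $\|uf\|_\h$. Suppose that $f\in X_0$ satisfies $\int\rho\nabla f\cdot\nabla\cL\varphi=0$ for all $\varphi\in C_c^\infty$. We must show that $f=0$.

The distribution $\Lambda=\dv(\rho\nabla f)\in H^{-1}_{loc}$ solves $\Delta\Lambda=2\dv(q\Lambda)$, with $q\in C^1$. Elliptic regularity gives first $\Lambda\in L^2_{loc}$ and then $\Lambda\in H^1_{loc}$. Thus $g=\cL f\in H^1_{loc}$ solves $\cL g=0$. Take a compactly supported cut-off $0\le\chi\le1$ with $\chi=1$ on $B_R$ and $|\nabla\chi|\le1/R$. Caccioppoli's inequality gives $\|\chi^2\nabla g\|\le4R^{-1}\|\chi g\|$. Hence
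\[
\|\chi g\|^2=-\int\rho\nabla f\cdot\nabla(\chi^2g)\le6R^{-1}\|\nabla f\|\,\|\chi g\| .
\]
Letting $R\to\infty$ yields $\cL f=0$. Testing this equation with cut-offs of $f$ gives $\nabla f=0$, and so $f=0$. \qed

\medskip\noindent\emph{The proof of Lemma \ref{lem4.1}.}
The function $\bar w$ is a critical point of $F_{a^*}+\|\cdot\|_2^2$, and $F_{a^*}(\bar w)=0$. If $v=\bar w+\psi$ satisfies $\|v\|_2=1$ and $\|\psi\|_{H^1}\le1$, it follows that
\begin{equation}\label{A:T}
F_{a^*}(v)=Q_w(\psi)+O(\|\psi\|_{H^1}^3),\qquad \int\bar w\psi=-\frac12\|\psi\|_2^2 .
\end{equation}
This gives part 1.

For part 2, scale so that $\|\nabla u\|_2=1=\|\nabla\bar w\|_2$. Optimizing sequences for \eqref{1:GN} with this normalization are precompact in $H^1$ up to translations \cite{L84}. So a translate of $\pm u$ is as close to $\bar w$ as we wish when $\delta_0$ is small. By the implicit function theorem, we can choose $y$, and $\eps$ close to $1$, such that $\psi=\pm\eps u(y+\eps\,\cdot)-\bar w$ is small in $H^1$ and is $L^2$-orthogonal to $\mathcal Z$. On the $L^2$-orthogonal complement of $\R w\oplus\mathcal Z$, the form $Q_w$ is positive definite and is a compact perturbation of $\|\cdot\|_{H^1}^2$. It is therefore coercive there. Now \eqref{A:T} gives $c\|\psi\|_{H^1}^2\le F_{a^*}(\bar w+\psi)=\eps^2\delta$. \qed

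\end{document}
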